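\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Liouville theorem for kinetic Fokker--Planck equations]{A sharp Liouville theorem\\ for kinetic Fokker--Planck equations\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic Fokker--Planck equation with friction, a measurable diffusion matrix and a bounded Lipschitz potential. We show that a non-negative ancient solution is a multiple of the Maxwellian as soon as it has a bounded velocity moment of order larger than the space dimension. This order cannot be lowered, even for smooth coefficients. The result rests on two-sided Gaussian bounds for the fundamental solution, with constants that stay uniform as time tends to infinity.
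\end{abstract}
\maketitle

\section{Introduction and main results}

Let $A=A(t,x,v)$ be a measurable field of symmetric $d\times d$ matrices on $\R\times\R^d\times\R^d$, and let $U=U(x)$ be a Lipschitz function. We assume throughout that
\begin{equation}\label{hyp}
\lambda I\le A\le \Lambda I,\qquad |U|+|\nabla U|\le\Lambda
\end{equation}
for some $0<\lambda\le\Lambda$. The kinetic Fokker--Planck equation associated with $(A,U)$ is
\begin{equation}\label{FP}
\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=\dv_v\big(A(\nabla_vf+vf)\big).
\end{equation}
For every $A$, it is solved by the Maxwellian
$$M(x,v):=e^{-U(x)}\gamma(v),\qquad \gamma(v):=(2\pi)^{-d/2}e^{-|v|^2/2}.$$
A solution is \emph{ancient} if it is defined in $(-\infty,t_*)\times\R^{2d}$ for some $t_*$. We write $\jp{\,\cdot\,}=(1+|\cdot|^2)^{1/2}$. Given $q,m\ge0$, we say that \eqref{FP} has the
\begin{center}\emph{$(q,m)$-Liouville property}\end{center}
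if the multiples of $M$ are the only non-negative ancient solutions such that, for some $C_0$,
\begin{equation}\label{moment}
\int_{\R^d}\jp{v}^qf(t,x,v)\,dv\le C_0\big(1+|x|+|t|^{1/2}\big)^m\qquad\text{for all }(t,x).
\end{equation}
The case $m=0$ is that of bounded macroscopic quantities.

For uniformly parabolic equations with measurable coefficients, Liouville theorems follow from the estimates of Nash, Moser and Aronson \cite{Nash,Moser,Aronson}, because these estimates are scale invariant. Their kinetic analogues are known locally. Pascucci and Polidoro \cite{PP} proved local boundedness, Wang and Zhang \cite{WZ} H\"older continuity, and Golse, Imbert, Mouhot and Vasseur \cite{GIMV} the Harnack inequality. In this theory the friction and the force are lower order terms, and the constants degenerate on large domains. At large scales the friction dominates, and the density is expected to diffuse in $x$. The local theory therefore leaves the following question unanswered.

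\begin{itemize}
\item[(Q)] Under the sole assumption \eqref{hyp}, do bounds on the macroscopic quantities force an ancient solution to be Maxwellian? If so, which bounds are needed?
\end{itemize}

We know of no answer to (Q), even for solutions satisfying $0\le f\le M$. The closest results we are aware of concern the following situations.
\begin{itemize}
\item[(I)] For $A=I$ and $U=0$ the fundamental solution is explicit. Stationary solutions with $f/M$ bounded are covered by the Liouville theorem of Priola and Zabczyk \cite{PZ}. The diffusive rate of decay in $L^2$ is obtained by hypocoercivity in \cite{BDMMS}.
\item[(II)] For periodic coefficients, large-scale regularity has been derived from homogenization in \cite{Gaddy}.
\item[(III)] For measurable coefficients, Gaussian bounds are available on bounded time intervals, or in the absence of friction (see \cite{LPP,AIN}).
\end{itemize}

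Our main result answers (Q) and identifies the exact range of exponents.

\begin{theorem}\label{main}
Let $d\ge1$ and $q,m\ge0$.
\begin{itemize}
\item[(i)] If $q>d+m$, every equation \eqref{FP} satisfying \eqref{hyp} has the $(q,m)$-Liouville property.
\item[(ii)] If $q\le d+m$, the property fails for some equation with $U=0$ and with $A$ smooth and arbitrarily close to $I$. The density $\int f\,dv$ of the counterexample lies between two positive constants. When $d\ge3$, both $A$ and $f$ can be taken independent of $t$.
\end{itemize}
\end{theorem}

Since no regularity is required of $A$, the theorem applies to nonlinear equations. Consider
\begin{equation}\label{NL}
\partial_tf+v\cdot\nabla_xf=\rho_f^{\,\beta}\dv_v(\nabla_vf+vf),\qquad \rho_f:=\int_{\R^d} f\,dv .
\end{equation}
Its Cauchy problem is studied in \cite{IM} for $\beta=1$ and in \cite{AZ} for $0\le\beta\le1$.

\begin{corollary}\label{nonlinear}
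Let $\beta\in\R$ and let $f\ge0$ be an ancient solution of \eqref{NL}. If $\inf\rho_f>0$ and $\sup\int\jp{v}^qf\,dv<\infty$ for some $q>d$, then $f$ is a constant multiple of $\gamma$.
\end{corollary}

\begin{proof}
The density $\rho_f$ lies between two positive constants. Hence $f$ solves \eqref{FP} with $U=0$ and with the matrix $A=\rho_f^{\,\beta}I$, which satisfies \eqref{hyp}. Apply Theorem \ref{main} with $m=0$.
\end{proof}

We do not know whether the condition $q>d$ is necessary for the particular equation \eqref{NL}. We also make no claim about the Boltzmann and Landau equations, which conserve momentum and energy.

Theorem \ref{main} comes from a global form of Aronson's bounds. Let $\Gamma(z;\zeta)$ be the fundamental solution of the equation satisfied by $f/M$, taken with respect to the measure $M\,dx\,dv$ (see Section \ref{secPre}).

\begin{theorem}\label{gauss}
There is $C=C(d,\lambda,\Lambda)$ with the following property. If $z=(t,x,v)$ and $\zeta=(s,y,w)$ satisfy $T:=t-s\ge1$ and $|v|,|w|\le\sqrt T$, then
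\begin{equation}\label{aronson}
\frac{1}{C\,T^{d/2}}\exp\Big(-\frac{C|x-y|^2}{T}\Big)\le\Gamma(z;\zeta)\le\frac{C}{T^{d/2}}\exp\Big(-\frac{|x-y|^2}{C\,T}\Big).
\end{equation}
\end{theorem}

These bounds yield a Harnack-type inequality for ancient solutions, see \eqref{harnack}, and we obtain the Liouville theorem by sending the initial time to $-\infty$. The threshold $q=d+m$ is due to fast particles. A particle of speed $R$ travels a distance of order at most $R$ before it thermalizes. Under \eqref{moment}, the total mass of such particles within reach of a given point is $O(R^{d+m-q})$.

Several classical devices enter the proof of Theorem \ref{gauss}. The upper bound uses Nash's inequality, as in \cite{BDMMS}, a kinetic Poincar\'e inequality in the manner of \cite{AAMN}, Davies' exponential weights \cite{Davies}, and Grigor'yan's iteration over dyadic times \cite{Grig}. The lower bound uses the compactness method of Avellaneda and Lin \cite{AL}. No homogenized equation is available here. Instead, a convergence of energies argument, familiar from $H$-convergence \cite{MT}, shows that each blow-down limit solves \emph{some} uniformly parabolic equation.

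Section \ref{secPre} collects the local theory and the energy estimates. Section \ref{secTherm} describes how a particle of arbitrary initial velocity slows down and spreads. In Section \ref{secBlow} we identify the blow-down limits and deduce a large-scale H\"older estimate. Theorem \ref{gauss} is proved in Section \ref{secKernel}, and Theorem \ref{main} in Section \ref{secProof}.

\section{Preliminaries and notation}\label{secPre}

Unless otherwise stated, $C$ and $c$ are positive \emph{structural} constants, that is, they depend only on $d,\lambda,\Lambda$. We put
$$\nu:=e^{-U},\qquad d\gamma:=\gamma\,dv,\qquad d\mu:=M\,dx\,dv,$$
and $\|\cdot\|$ is the norm of $L^2(\mu)$. The function $f=Mh$ solves \eqref{FP} if and only if
\begin{equation}\label{K}
\K h:=\gamma^{-1}\dv_v(\gamma A\nabla_vh)-v\cdot\nabla_xh+\nabla U\cdot\nabla_vh-\partial_th=0.
\end{equation}
Solutions are understood in the sense of distributions, with $h\in L^\infty_tL^2_{x,v}$ and $\nabla_vh\in L^2$ locally. Our class of operators is invariant under translations in $(t,x)$. The adjoint $\K^*$ in $L^2(d\mu\,dt)$ is brought back to this class by $(t,v)\mapsto(-t,-v)$. Thus each statement about $\K$ has a counterpart for $\K^*$.

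\subsection{Local estimates}
For $z_0=(t_0,x_0,v_0)$, let
$$\Cy_r(z_0):=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}.$$
Equation \eqref{K} reads $\partial_th+v\cdot\nabla_xh=\dv_v(A\nabla_vh)+B\cdot\nabla_vh$ with $B=\nabla U-Av$. If $r\le 1/(4\jp{v_0})$, then $r|B|\le C$ in $\Cy_r(z_0)$. After a Galilean translation and a kinetic dilation, the results of \cite{GIMV,GM} for bounded $B$ and the Caccioppoli inequality give the following facts for such $r$.

A solution $h$ in $\Cy_r(z_0)$ is continuous and, for $p=1,2$,
\begin{equation}\label{local}
\sup_{\Cy_{r/2}(z_0)}|h|+r\Big(\fint_{\Cy_{r/2}(z_0)}|\nabla_vh|^2\Big)^{1/2}\le C\Big(\fint_{\Cy_r(z_0)}|h|^p\Big)^{1/p}.
\end{equation}
Moreover, there are structural $\delta,\tau\in(0,1)$ such that, if $h\ge0$,
\begin{equation}\label{locH}
h\le C\,h(z_0)\qquad\text{in }\Cy_{\delta r}(t_0-\tau r^2,\,x_0-\tau r^2v_0,\,v_0).
\end{equation}
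On $\Cy_r(z_0)$ the weight $M$ is comparable with $\gamma(v_0)$. Hence \eqref{local} with $r=1/(4\jp{v_0})$ implies
\begin{equation}\label{point}
|h(z_0)|\le Ce^{|v_0|^2}\Big(\int_{t_0-1/16}^{t_0}\int_{B_1(x_0)\times\R^d}|h|^p\,d\mu\,dt\Big)^{1/p},\qquad p=1,2 .
\end{equation}

\subsection{Energy estimates}
We shall use the Gaussian Poincar\'e inequality, together with
\begin{equation}\label{hardy}
\int vg\,d\gamma=\int\nabla_vg\,d\gamma,\qquad \int|v|^2g^2d\gamma\le2d\int g^2d\gamma+4\int|\nabla_vg|^2d\gamma .
\end{equation}
Both follow from an integration by parts. Let $\mathcal O\subset\R^{1+d}$ be open. A solution in $\mathcal O\times\R^d$ has \emph{finite energy over} $\mathcal O$ if $\int(h^2+|\nabla_vh|^2)\,d\gamma\in L^1_{\rm loc}(\mathcal O)$. It then satisfies
\begin{equation}\label{energy}
\frac12\,\partial_t\Big(\nu\int h^2d\gamma\Big)+\dv_x\Big(\nu\int h\nabla_vh\,d\gamma\Big)=-\nu\int A\nabla_vh\cdot\nabla_vh\,d\gamma .
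\end{equation}
Here and below, chain and product rules are justified by a cut-off in $v$ and a mollification in $(t,x)$, which commutes with $\partial_t+v\cdot\nabla_x$.

Let $Q_R(t_0,x_0):=(t_0-R^2,t_0]\times B_R(x_0)$ and $Q_R:=Q_R(0,0)$. Testing \eqref{energy} with the square of a cut-off function gives
\begin{equation}\label{cacc}
\sup_{-R^2/4<t<0}\fint_{B_{R/2}}\int h^2d\gamma+R^2\fint_{Q_{R/2}}\int|\nabla_vh|^2d\gamma\le C\fint_{Q_R}\int h^2d\gamma .
\end{equation}

By Lions' variational method (see, e.g., \cite{Degond,AIN}), each $h_0\in L^2(\mu)$ is the value at time $s$ of a unique solution $h(t)=P_{t,s}h_0$ in $C([s,\infty);L^2(\mu))$ with $\nabla_vh\in L^2(d\mu\,dt)$. The operators $P_{t,s}$ are contractions of $L^2(\mu)$. Testing with truncations shows that they preserve the bounds $0\le h_0\le1$.

If $\phi=\phi(x)$ is bounded above and $|\nabla\phi|\le\xi$, then \eqref{energy} and Young's inequality give
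\begin{equation}\label{weight}
\|e^\phi h(t)\|\le e^{\xi^2(t-s)/\lambda}\|e^\phi h(s)\|.
\end{equation}
Let $E,F\subset\R^d$ be sets of positions and let $h_0$ be supported in $F\times\R^d$. Taking $\phi=\xi\min\{\dist(\cdot,F),\dist(E,F)\}$ and optimizing in $\xi$, we get
\begin{equation}\label{DG}
\|\one_EP_{t,s}h_0\|\le\exp\Big(-\frac{\lambda\dist(E,F)^2}{4(t-s)}\Big)\|h_0\|.
\end{equation}
Combined with \eqref{point}, this gives
\begin{equation}\label{DGpoint}
|P_{t,s}h_0(x,v)|\le Ce^{|v|^2}\exp\Big(-\frac{\lambda(\dist(x,F)-1)_+^2}{4(t-s)}\Big)\|h_0\|
\end{equation}
for $t-s\ge1/16$. If $\dist(x,F)>1$, then \eqref{DGpoint} holds for all $t>s$, because near $x$ the solution extends by zero to earlier times.

\subsection{The fundamental solution}
By \eqref{local}, the point values of $P_{t,s}h_0$ and of $P^*_{t,s}h_0$ are bounded functionals of $h_0\in L^2(\mu)$. Composing at an intermediate time produces a kernel $\Gamma\ge0$ such that
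$$P_{t,s}h_0(x,v)=\int\Gamma(t,x,v;s,\cdot)\,h_0\,d\mu,\qquad P_{t,s}^*h_0(y,w)=\int\Gamma(t,\cdot\,;s,y,w)\,h_0\,d\mu,$$
and
\begin{equation}\label{CK}
\Gamma(z;\zeta)=\int\Gamma(z;t',\cdot)\,\Gamma(t',\cdot\,;\zeta)\,d\mu\qquad(s<t'<t).
\end{equation}
In particular, $\Gamma(\cdot\,;\zeta)$ is a finite energy solution over $\{t>s\}$. Estimate \eqref{weight} with $\phi=-|x|$ also applies to $1-P_{t,s}\one_{B_R}$. It shows that this function tends to zero as $R\to\infty$, and by \eqref{local} the convergence is pointwise. Arguing likewise for $\K^*$, we find
\begin{equation}\label{mass}
\int\Gamma(z;s,\cdot)\,d\mu=\int\Gamma(t,\cdot\,;\zeta)\,d\mu=1 .
\end{equation}

\section{Thermalization and tails}\label{secTherm}

With a finite energy solution $h$ we associate the following functions of $(t,x)$:
$$\rho:=\int h\,d\gamma,\quad j:=\int\nabla_vh\,d\gamma,\quad \Pi:=\int v\otimes\nabla_vh\,d\gamma,\quad D:=\int|\nabla_vh|^2d\gamma .$$
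They satisfy
\begin{equation}\label{micro}
|j|^2+|\Pi|^2+\int(h-\rho)^2d\gamma\le CD .
\end{equation}
Integrating \eqref{K} against $\gamma$ and $v\gamma$, we obtain
\begin{equation}\label{moments}
\partial_t\rho+\dv j=\nabla U\cdot j,\qquad \partial_tj+\nabla\rho+\dv\Pi=\Pi\nabla U-\int A\nabla_vh\,d\gamma .
\end{equation}
The first equation can be written as $\partial_t(\nu\rho)+\dv(\nu j)=0$.

Fix a smooth probability density $\eta$ supported in $B_1\subset\R^d$. For a time interval $I$ of length one, set $b_I(x):=\int_I(\eta*\rho)(t,x)\,dt$. The next lemma is a variant of the Poincar\'e inequality of \cite{AAMN}.

\begin{lemma}\label{poincare}
If $h$ has finite energy over a neighbourhood of $\overline{I\times B_2(x_0)}$, then
$$\int_I\int_{B_1(x_0)}\Big(\int|h-b_I|^2d\gamma+|\nabla b_I|^2\Big)\le C\int_I\int_{B_2(x_0)}D .$$
\end{lemma}

\begin{proof}
Let $Z=I\times B_2(x_0)$ and let $\bar\rho$ be the mean of $\rho$ on $Z$. Ne\v cas' inequality \cite{Necas} states that $\|\rho-\bar\rho\|_{L^2(Z)}\le C\|\nabla_{t,x}\rho\|_{H^{-1}(Z)}$. By \eqref{moments} and \eqref{micro}, the square of the right-hand side is at most $C\int_ZD$. In $B_1(x_0)$ we have $|b_I-\bar\rho|+|\nabla b_I|\le C\|\rho-\bar\rho\|_{L^2(Z)}$. One more use of \eqref{micro} gives the claim.
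\end{proof}

In the next two propositions the pole is $\zeta=(0,0,w)$, where $w\in\R^d$ is arbitrary, and $k(t):=\Gamma(t,\cdot\,;\zeta)$.

\begin{proposition}\label{therm}
There are structural $C_1,c_1>0$ such that
$$\|k(t)\|\le C\,t^{-d/4}\exp\big(C_1|w|^2e^{-c_1t}\big)\qquad\text{for }t\ge1/8 .$$
\end{proposition}

\begin{proof}
Let $a(t)=\|k(t)\|^2$, so that $a'\le-2\lambda\|\nabla_vk\|^2$. By duality, \eqref{DGpoint} for $\K^*$ gives $a(1/8)\le Ce^{2|w|^2}$. By \eqref{mass} and \eqref{point} with $p=1$, we have $k(t,x,v)\le C_2e^{|v|^2}$ for $t\ge1/8$.

Let $\sigma\ge4d$ and split the integral defining $a$ at $|v|^2=\sigma$. Using \eqref{mass} on the inner part and \eqref{hardy} on the outer part, we get
$$a\le C_2e^\sigma+\frac{2d\,a+4\|\nabla_vk\|^2}{\sigma},\qquad\text{hence}\qquad a\le2C_2e^\sigma+\frac8\sigma\|\nabla_vk\|^2 .$$
Now choose $\sigma(t)=\log(a(t)/4C_2)$. Whenever $\sigma\ge4d$, we obtain $\|\nabla_vk\|^2\ge\sigma a/16$. Therefore $\sigma'\le-c_0\sigma$ there, with $c_0=\lambda/8$. It follows that
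\begin{equation}\label{first}
a(t)\le C\exp\big(C|w|^2e^{-c_0t}\big)\qquad(t\ge1/8).
\end{equation}
In particular, $a(t_1)\le C$ at the time $t_1:=1+c_0^{-1}\log(1+|w|^2)$.

For $t\ge t_1$, let $I=(t,t+1)$ and $G=a(t)-a(t+1)\le C$. Integrating Lemma \ref{poincare} in $x_0$ gives
$$a(t+1)\le CG+C\|b_I\|_{L^2}^2,\qquad\|\nabla b_I\|_{L^2}^2\le CG .$$
Also $\|b_I\|_{L^1}\le C$ by \eqref{mass}. Nash's inequality $\|b\|_{L^2}^{2+4/d}\le C\|\nabla b\|_{L^2}^2\|b\|_{L^1}^{4/d}$ then yields
$$a(t+1)^{1+2/d}\le C\big(a(t)-a(t+1)\big).$$
Thus $a(t+1)^{-2/d}-a(t)^{-2/d}\ge c$ if $a(t+1)\ge a(t)/2$. The same holds in the opposite case, because $a(t)\le C$. Summing, we find $a(t)\le Ct^{-d/2}$ for $t\ge2t_1$.

For $t\le2t_1$ we have $(1+|w|^2)e^{-c_0t/4}\ge c\,e^{c_0t/4}$. Hence $t^{d/2}\le C\exp(C|w|^2e^{-c_0t/4})$, and the claim follows from \eqref{first} with $c_1=c_0/4$.
\end{proof}

The large factor in Proposition \ref{therm} disappears at distances greater than a multiple of $|w|$.

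\begin{proposition}\label{tails}
There is a structural $L$ such that, for $t\ge1/8$ and $r\ge\sqrt t$,
$$\big\|\one_{\{|x|\ge L|w|+r\}}k(t)\big\|\le C\,t^{-d/4}e^{-cr^2/t}.$$
\end{proposition}

\begin{proof}
Let $t_i=2^{-i}t$ for $0\le i\le n$, where $t_n\in[1/8,1/4)$. Put $\ell_0=L|w|+r$ and, for $1\le i\le n$,
$$\ell_i=\ell_{i-1}-\delta_i,\qquad \delta_i=2\sqrt{C_1t_i/\lambda}\;e^{-c_1t_i/2}|w|+\frac{2^{-i/4}}{12}\,r .$$
The sum $\sum_i\sqrt{t_i}\,e^{-c_1t_i/2}$ is bounded by a structural constant, and $\sum_{i\ge1}2^{-i/4}<6$. Hence $\ell_n\ge(L-C)|w|+r/2$.

Let $N_i=\|\one_{\{|x|\ge\ell_i\}}k(t_i)\|$. We split $k(t_i)$ at $|x|=\ell_i$ and let both parts evolve for the time $t_{i-1}-t_i=t_i$. By \eqref{DG} and Proposition \ref{therm},
$$N_{i-1}\le N_i+e^{-\lambda\delta_i^2/(4t_i)}\|k(t_i)\|\le N_i+C\,t^{-d/4}\,2^{id/4}\exp\big(-c\,2^{i/2}r^2/t\big).$$
Since $r^2\ge t$, the last terms add up to at most $Ct^{-d/4}e^{-cr^2/t}$. Finally, by duality and \eqref{DGpoint} for $\K^*$,
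$$N_n\le C\exp\big(|w|^2-\lambda(\ell_n-1)_+^2\big)\le Ce^{-cr^2}$$
if $L$ is large enough. As $r^2\ge t\ge1/8$, this term also has the required size.
\end{proof}

\begin{corollary}\label{cortails}
Let $z=(t,x,v)$, $\zeta=(s,y,w)$ and $T=t-s$. If $T\ge1/8$ and $|w|\le3\sqrt T$, then
\begin{equation}\label{slow}
\big\|\one_{\R^d\setminus B_r(y)}\Gamma(t,\cdot\,;\zeta)\big\|\le C\,T^{-d/4}e^{-cr^2/T}\qquad\text{for all }r\ge0 .
\end{equation}
If $T\ge1$ and $w$ is arbitrary, then
\begin{equation}\label{fast}
\Gamma(z;\zeta)\le Ce^{|v|^2}\exp\Big(-\frac{c\,(|x-y|-L|w|)_+^2}{T}\Big).
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{slow}, use Proposition \ref{therm} when $r\le(6L+2)\sqrt T$, and Proposition \ref{tails} otherwise. For \eqref{fast}, use \eqref{point} with $p=1$ and \eqref{mass} when $|x-y|\le L|w|+2\sqrt T$. Otherwise use \eqref{point} with $p=2$ and Proposition \ref{tails}.
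\end{proof}

\section{Blow-down lemma}\label{secBlow}

The limits in this section solve equations of the form
\begin{equation}\label{limit}
\bar\nu(x)\,\partial_tu=\dv\big(a(t,x)\nabla u\big),\qquad c\le\bar\nu\le C,\quad cI\le a\le CI,
\end{equation}
with $\bar\nu$ and $a$ measurable and $a$ symmetric. We use the following form of Moser's theorem (see \cite{Moser}, and \cite{Sturm} for the time independent weight $\bar\nu$). Non-negative weak solutions of \eqref{limit} satisfy the parabolic Harnack inequality. Moreover, there are structural $\alpha_0\in(0,1)$ and $C_3$ such that each weak solution in $Q_1$ obeys
\begin{equation}\label{DGN}
\operatorname*{osc}_{Q_\theta}u\le C_3\,\theta^{\alpha_0}\Big(\fint_{Q_1}u^2\Big)^{1/2}\qquad(0<\theta\le1/2).
\end{equation}

\begin{lemma}\label{blow}
Let $\mathcal O\subset\R^{1+d}$ be an open cylinder and $R_n\to\infty$. Let $h_n$ be a finite energy solution over $\{(R_n^2t,R_nx):(t,x)\in\mathcal O\}$, with coefficients $(A_n,U_n)$ satisfying \eqref{hyp}. Assume that
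$$\tilde h_n(t,x,v):=h_n(R_n^2t,R_nx,v)$$
is bounded in $L^2_{\rm loc}(\mathcal O;L^2(\gamma))$. Then a subsequence converges in this space to a function $u(t,x)$, and $u$ is a weak solution of an equation \eqref{limit} with structural bounds.
\end{lemma}

\begin{proof}
Let $u_n,\nu_n,J_n,D_n$ be the functions $\rho$, $\nu$, $R_n\nu j$, $R_n^2D$ associated with $h_n$, evaluated at $(R_n^2t,R_nx)$. All the bounds below are meant on compact subsets of $\mathcal O$. By \eqref{cacc}, $D_n$ is bounded in $L^1$. By \eqref{micro}, $J_n$ is bounded in $L^2$ and $\tilde h_n-u_n=O(R_n^{-1})$ in $L^2$. Moreover,
\begin{equation}\label{cons}
\partial_t(\nu_nu_n)+\dv J_n=0 .
\end{equation}
Apply Lemma \ref{poincare} on consecutive unit intervals and rescale. This gives functions $b_n(t,x)$ such that $u_n-b_n=O(R_n^{-1})$ in $L^2$ and
\begin{equation}\label{gradb}
\int\varphi|\nabla_xb_n|^2\le C\int\varphi D_n+o(1)\qquad\text{for }0\le\varphi\in C_c^\infty(\mathcal O).
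\end{equation}

We first prove compactness. Let $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$ and $S_\varepsilon g=\eta_\varepsilon*(\nu_ng)/(\eta_\varepsilon*\nu_n)$. These averaging operators are uniformly bounded in $L^2$, and $S_\varepsilon b_n-b_n=O(\varepsilon)$ in $L^2$ by \eqref{gradb}. Thus $S_\varepsilon u_n-u_n=O(\varepsilon+R_n^{-1})$ in $L^2$. For fixed $\varepsilon$, \eqref{cons} shows that $S_\varepsilon u_n$ is bounded in $H^1_{t,x}$. Hence, along a subsequence, $u_n\to u$ strongly in $L^2$. We may also assume that $J_n\rightharpoonup J$ and $\nabla_xb_n\rightharpoonup\nabla u$ in $L^2$, and that $\nu_n\rightharpoonup\bar\nu(x)$ weakly-$*$ in $L^\infty$.

From \eqref{cons} we get $\partial_t(\bar\nu u)+\dv J=0$. Since $\bar\nu$ does not depend on $t$, a mollification in time gives
\begin{equation}\label{limen}
\tfrac12\,\partial_t(\bar\nu u^2)+\dv(uJ)=J\cdot\nabla u .
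\end{equation}
On the other hand, by \eqref{micro} the rescaled identity \eqref{energy} implies
$$\tfrac12\,\partial_t\big(\nu_nu_n^2+O(R_n^{-2}D_n)\big)+\dv\big(u_nJ_n+O(R_n^{-1}D_n)\big)\le-cD_n .$$
The left-hand side converges in distributions to that of \eqref{limen}. By weak lower semicontinuity, \eqref{micro} and \eqref{gradb},
$$\int\varphi\big(|J|^2+|\nabla u|^2\big)\le C\limsup_n\int\varphi D_n\le-C\int\varphi\,J\cdot\nabla u$$
for all test functions $\varphi\ge0$. Therefore
\begin{equation}\label{cone}
|J|^2+|\nabla u|^2\le-C\,J\cdot\nabla u\qquad\text{a.e. in }\mathcal O .
\end{equation}
Where $\nabla u=0$ we have $J=0$, and we set $a=I$. Elsewhere we set
$$a=I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}-\frac{J\otimes J}{J\cdot\nabla u}.$$
This matrix is symmetric and positive definite, and $J=-a\nabla u$. It depends continuously on $(\nabla u,J)/|\nabla u|$, which ranges over a compact set by \eqref{cone}. Hence $cI\le a\le CI$, and $u$ solves \eqref{limit}.
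\end{proof}

For a solution $h$, define the excess
$$\E(R):=\inf_{\kappa\in\R}\Big(\fint_{Q_R}\int|h-\kappa|^2d\gamma\Big)^{1/2}.$$

\begin{corollary}\label{holder}
There is a structural $\alpha\in(0,1)$ with the following property. Let $R\ge2$ and let $h$ have finite energy over a neighbourhood of $\overline{Q_R}$. If $(t,x),(t',x')\in Q_{R/2}$ and $1\le r\le R/2$, then
\begin{equation}\label{camp}
\Big(\fint_{Q_r(t,x)}\int|h-h(t,x,v)|^2d\gamma\Big)^{1/2}\le Ce^{|v|^2}\Big(\frac rR\Big)^\alpha\E(R)
\end{equation}
and
\begin{equation}\label{twopoint}
|h(t,x,v)-h(t',x',v')|\le Ce^{|v|^2+|v'|^2}\Big(\frac{1+|x-x'|+|t-t'|^{1/2}}{R}\Big)^\alpha\E(R).
\end{equation}
\end{corollary}

\begin{proof}
Let $\alpha=\alpha_0/2$ and fix $\theta\le1/2$ with $C_3\theta^{\alpha_0}<\theta^\alpha$. We claim that $\E(\theta R)\le\theta^\alpha\E(R)$ whenever $R$ exceeds a structural constant.

Otherwise there are counterexamples $h_n$ with $R_n\to\infty$. Subtracting a constant and normalizing, we may assume that $\fint_{Q_1}\int\tilde h_n^2\,d\gamma=1$, while the excess of $\tilde h_n$ on $Q_\theta$ is larger than $\theta^\alpha$. Let $u$ be a limit given by Lemma \ref{blow}. The first term in \eqref{cacc} prevents concentration near $t=0$, so the convergence holds in $L^2(Q_\theta;L^2(\gamma))$. This contradicts \eqref{DGN}.

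Iterate the claim on cylinders with top centre $(t,x)$, starting from $Q_{R/2}(t,x)\subset Q_R$. We find that the excess on $Q_r(t,x)$ is at most $C(r/R)^\alpha\E(R)$ for $1\le r\le R/2$. Let $\kappa_r$ be the corresponding optimal constant. A dyadic summation gives $|\kappa_r-\kappa_1|\le C(r/R)^\alpha\E(R)$. By \eqref{point} applied to $h-\kappa_1$, we also have $|h(t,x,v)-\kappa_1|\le Ce^{|v|^2}R^{-\alpha}\E(R)$. This proves \eqref{camp}.

For \eqref{twopoint}, let $r=1+2|x-x'|+2|t-t'|^{1/2}$. If $r\le R/2$, the cylinders $Q_r(t,x)$ and $Q_r(t',x')$ share a fixed fraction of their volume, and we apply \eqref{camp} to both. If $r>R/2$, then \eqref{camp} with radius $R/2$ compares both values with the mean of $h$ over $Q_R$.
\end{proof}

\section{Gaussian bounds}\label{secKernel}

We begin with a lower bound that loses a factor $e^{-CT}$. It will be used for bounded times and for very distant points.

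\begin{lemma}\label{rough}
If $T=t-s\ge1/4$, $|w|\le2\sqrt T$ and $|v|\le1$, then
$$\Gamma(z;\zeta)\ge c\,T^{-d/2}\exp\big(-CT-C|x-y|^2/T\big).$$
\end{lemma}

\begin{proof}
Let $t_1=s+T/2$ and $k=\Gamma(t_1,\cdot\,;\zeta)$. By \eqref{slow} and the Cauchy--Schwarz inequality on annuli, there is a structural $K$ such that $k$ has mass at most $1/4$ outside $B_{K\sqrt T}(y)\times\R^d$. By \eqref{slow} with $r=0$, there is a structural $K'$ such that the mass of $k$ in $B_{K\sqrt T}(y)\times(\R^d\setminus B_{K'})$ is at most $1/4$. In view of \eqref{mass}, there is a point $z_1=(t_1,x_1,v_1)$ with
$$|x_1-y|\le K\sqrt T,\qquad|v_1|\le K',\qquad\Gamma(z_1;\zeta)\ge cT^{-d/2}.$$

Let $X$ be the cubic curve on $[t_1,t]$ for which $(X,\dot X)$ joins $(x_1,v_1)$ to $(x,v)$. Then $1+|\dot X|+|\ddot X|\le W$, where $W:=C(1+|x-y|/T)$. Divide $[t_1,t]$ into $N\le CTW^2$ equal intervals of length $\tau r^2$, with $r\le\delta^3/(8W)$. On each of them, the curve deviates from free transport by at most $Wr^2<\delta r$ in velocity, and by at most $Wr^4<(\delta r)^3$ in position. Hence \eqref{locH} applies at each step, and $\Gamma(z_1;\zeta)\le C^N\Gamma(z;\zeta)$.
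\end{proof}

\begin{lemma}\label{near}
If $T=t-s\ge1/4$, $|w|\le2\sqrt T$, $|v|\le1$ and $|x-y|\le3\sqrt T$, then $\Gamma(z;\zeta)\ge cT^{-d/2}$.
\end{lemma}

\begin{proof}
Suppose not. After translations, we find fundamental solutions $\Gamma_n$ and admissible points $z_n=(0,0,v_n)$, $\zeta_n=(-R_n^2,y_n,w_n)$ such that
$$h_n:=R_n^d\,\Gamma_n(\cdot\,;\zeta_n)\qquad\text{satisfies}\qquad h_n(z_n)\to0 .$$
Lemma \ref{rough} forces $R_n\to\infty$. By \eqref{slow}, Lemma \ref{blow} applies in $\mathcal O=(-1/2,1)\times\R^d$ and gives a non-negative solution $u$ of \eqref{limit}. The tail bound \eqref{slow} allows us to pass to the limit in \eqref{mass}. Thus $\int u(t,x)\bar\nu(x)\,dx=1$ for almost every $t$.

Now apply \eqref{camp} at $z_n$, with $R=R_n/2$ and $r=\theta R_n$. In the limit we get $\fint_{Q_\theta}u^2\le C\theta^{2\alpha}$ for $0<\theta\le1/4$. Hence $u(0,0)=0$. By the parabolic Harnack inequality, $u$ vanishes for all $t<0$, a contradiction.
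\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Take $t'=(t+s)/2$ in \eqref{CK}. Every position is at distance at least $|x-y|/2$ from $x$ or from $y$. The Cauchy--Schwarz inequality and \eqref{slow}, for $\K$ and for $\K^*$, give the upper bound.

We prove the lower bound first for $T\ge1/4$ and $|v|,|w|\le1$. If $|x-y|\ge T$, it follows from Lemma \ref{rough}, since then $T\le|x-y|^2/T$. If $|x-y|<T$, we use the chaining argument of \cite{FS}. Let $n\ge1$ be the least integer with $n\ge|x-y|^2/T$, and put $T'=T/n$. Then $T'\ge1/4$ and $|x-y|/n\le\sqrt{T'}$. Apply \eqref{CK} at the times $s+iT'$, $0<i<n$, and restrict the $i$-th integration to
$$B_{\sqrt{T'}}\big(y+\tfrac in(x-y)\big)\times B_1 .$$
Each of the $n$ factors is at least $c(T')^{-d/2}$ by Lemma \ref{near}. Each of the $n-1$ sets has $\mu$-measure at least $c(T')^{d/2}$. Hence $\Gamma(z;\zeta)\ge c^nT^{-d/2}$, as required.

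Finally, let $T\ge1$ and $|v|,|w|\le\sqrt T$. Apply \eqref{CK} at the times $s+T/3$ and $s+2T/3$. Restrict the two integrations to $B_{\sqrt T}(y)\times B_1$ and $B_{\sqrt T}(x)\times B_1$, respectively. Lemma \ref{near}, for $\K$ and for $\K^*$, bounds the two outer factors from below by $cT^{-d/2}$. The case just treated bounds the middle factor from below by $cT^{-d/2}e^{-C|x-y|^2/T}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secProof}

\subsection{Representation formula}
We first check that, when $q>d+m$, no mass enters from infinity in finite time.

\begin{lemma}\label{repr}
Let $f=Mh\ge0$ be an ancient solution satisfying \eqref{moment} with $q>d+m$. Then, for $z=(t,x,v)$ with $s+1\le t<t_*$,
\begin{equation}\label{rep}
h(z)=\int_{\R^{2d}}\Gamma(z;s,y,w)\,f(s,y,w)\,dy\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c(\R^{2d})$ with $0\le\varphi\le1$. In this proof the constants may depend on $f,s,t,\varphi$. Put $g(t')=P^*_{t,t'}\varphi$ for $t'\le t$, and $g=0$ for $t'>t$. Then $0\le g\le1$, and $\K^*g=0$ away from $\{t\}\times\operatorname{supp}\varphi$.

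Choose $\kappa>1$ with $\kappa(d+m)<q$. Let $\chi$ be a smooth radially non-increasing function, equal to $1$ on $B_1$ and supported in $B_2$. Set $\chi_R=\chi(x/R^\kappa)\chi(v/R)$. For large $R$,
\begin{align*}
\int h(t)\varphi\,d\mu-\int h(s)g(s)\chi_R\,d\mu={}&\int_s^t\!\!\int hg\,v\cdot\nabla_x\chi_R\,d\mu\,dt'\\
&+\int_s^t\!\!\int\nabla_v\chi_R\cdot\big(hA\nabla_vg-gA\nabla_vh-hg\nabla U\big)\,d\mu\,dt'.
\end{align*}
On the support of $\nabla_x\chi_R$ we have $g\le C\exp(4R^2-cR^{2\kappa})$, by \eqref{DGpoint} for $\K^*$. By \eqref{moment}, the first integral on the right tends to zero.

The second integral is taken over $\{s\le t'\le t,\ |x|\le2R^\kappa,\ R\le|v|\le2R\}$. Let $\widetilde\Cy_r(z_0)$ be defined as $\Cy_r(z_0)$, but with $|t'-t_0|<r^2$. Cover this set with cylinders $\widetilde\Cy_r(z_i)$ centred in it, where $r=1/(48R)$, so that the cylinders $\widetilde\Cy_{4r}(z_i)$ have bounded overlap. On each of the latter, $M$ is comparable with a constant. Thus \eqref{local} for $h$ (with $p=1$) and for $g$ gives
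$$\int_{\widetilde\Cy_r(z_i)}\big(h|\nabla_vg|+|\nabla_vh|+h\big)\,d\mu\,dt'\le CR\int_{\widetilde\Cy_{4r}(z_i)}f .$$
Since $|\nabla_v\chi_R|\le C/R$, the second integral is $O(R^{\kappa(d+m)-q})$ by \eqref{moment}.

Letting $R\to\infty$, we obtain \eqref{rep} for almost every $(x,v)$. By \eqref{fast}, \eqref{moment} and dominated convergence, the right-hand side of \eqref{rep} is continuous in $(x,v)$. Hence the identity holds everywhere.
\end{proof}

\subsection{Proof of (i)}
Let $f=Mh$ be as in Lemma \ref{repr}. Condition \eqref{moment} is preserved by time translations, up to the value of $C_0$. It therefore suffices to assume $t_*>0$ and to show that $h$ is constant in $\{t\le0\}$. From now on, constants may also depend on $q$ and $m$.

Let $R\ge1$, $s=-2R^2$, and $z=(t,x,v)$ with $(t,x)\in\overline{Q_R}$. We split \eqref{rep} at $|w|=R$.

Consider first the fast particles. If $\sigma\ge R$ and $\sigma<|w|\le2\sigma$, then \eqref{fast} gives $\Gamma(z;s,y,w)\le Ce^{|v|^2}e^{-c|y|^2/\sigma^2}$. By \eqref{moment},
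$$\int_{|w|>\sigma}f(s,y,w)\,dw\le CC_0\,\sigma^{-q}(\sigma+|y|)^m .$$
Integrating in $y$ and summing over $\sigma=2^iR$, we obtain
\begin{equation}\label{fasttail}
\int_{\R^d}\int_{|w|>R}\Gamma(z;s,y,w)f(s,y,w)\,dw\,dy\le CC_0\,e^{|v|^2}R^{d+m-q}.
\end{equation}

To treat the remaining particles, set, for $n\in\Z^d$,
$$I_n(R):=R^{-d}\int_{R(n+[0,1)^d)}\int_{|w|\le R}f(-2R^2,y,w)\,dw\,dy,\qquad S(R):=\sup_{\overline{Q_R}}h(\cdot,\cdot,0).$$
Use \eqref{rep} and the lower bound in \eqref{aronson} at the points $(0,0,0)$ and $(0,Rn,0)$. This gives
\begin{equation}\label{In}
I_n(R)\le Ce^{C|n|^2}h(0,0,0),\qquad I_n(R)\le C\,S(|n|R)\quad(n\ne0).
\end{equation}
The upper bound in \eqref{aronson} and \eqref{fasttail} give
$$S(R)\le C\sum_{n}e^{-c|n|^2}I_n(R)+CC_0R^{d+m-q}.$$
Hence, for each $K\ge1$ and all $R\ge1$, we have the Harnack-type inequality
\begin{equation}\label{harnack}
S(R)\le Ce^{CK^2}h(0,0,0)+C\sum_{|n|>K}e^{-c|n|^2}S(|n|R)+CC_0R^{d+m-q}.
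\end{equation}

By \eqref{point} with $p=1$ and \eqref{moment}, we have $S(R)\le CC_0R^m$. Thus
$$S^*(R):=\sup_{\sigma\ge1}\sigma^{-m}S(\sigma R)<\infty .$$
Fix $K$ so large that $C\sum_{|n|>K}e^{-c|n|^2}|n|^m\le1/2$. Applying \eqref{harnack} at the radii $\sigma R$, we find
$$S^*(R)\le Ce^{CK^2}h(0,0,0)+CC_0+\tfrac12S^*(R).$$
Therefore $S$ is bounded. By \eqref{In}, the quantity $I^*:=\sup_{n,\,R\ge1}I_n(R)$ is finite.

Now fix two points $z,z'$ with non-positive times, and let $R$ be large. Let $\zeta=(-2R^2,y,w)$ with $|w|\le R$. By \eqref{slow}, the excess of $\Gamma(\cdot\,;\zeta)$ on $Q_R$ is at most $CR^{-d}e^{-c|y|^2/R^2}$. Hence \eqref{twopoint} gives
$$|\Gamma(z;\zeta)-\Gamma(z';\zeta)|\le C(z,z')\,R^{-d-\alpha}e^{-c|y|^2/R^2}.$$
Together with \eqref{rep} and \eqref{fasttail}, this yields
$$|h(z)-h(z')|\le C(z,z')\big(I^*R^{-\alpha}+C_0R^{d+m-q}\big).$$
Letting $R\to\infty$, we get $h(z)=h(z')$. This proves (i).

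\subsection{Proof of (ii)}
It is enough to consider $q=d+m$. Let $U=0$. Let $\epsilon=1$, or, if $d\ge3$ and a stationary example is wanted, $\epsilon=0$. For $v\ne0$, define
$$F(t,x,v):=|v|^{-d}\exp\big(-\jp{x+v}-\epsilon\jp{t+\log|v|}\big).$$
A direct computation shows that
\begin{equation}\label{transport}
\partial_tF+v\cdot\nabla_xF=\dv_v(vF).
\end{equation}
The field $b:=\nabla_v\log F$ is smooth and bounded in $\{|v|\ge1\}$. Put $\xi:=v+b$ and $\psi(v):=1-\chi(v/R_0)$, with $\chi$ as in Lemma \ref{repr} and $R_0$ large. Define
$$A:=I-\psi\Big(\frac{b\otimes\xi+\xi\otimes b}{|\xi|^2}-\frac{(b\cdot\xi)\,\xi\otimes\xi}{|\xi|^4}\Big).$$
This matrix is smooth and symmetric, and $|A-I|\le C/R_0$. For $|v|\ge2R_0$ we have $A\xi=v$, that is, $A(\nabla_vF+vF)=vF$. By \eqref{transport}, $F$ solves \eqref{FP} there.

Let $h_0:=\psi F/\gamma$ and $G:=\K h_0$. In the rest of the proof the constants may depend on $R_0$. The function $G$ is supported in $\{|v|\le2R_0\}$, and $|G|\le Ce^{-|x|-\epsilon|t|}$. We claim that
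$$W_{s_0}(t):=\int_{s_0}^tP_{t,s}|G(s)|\,ds\le C_4\qquad\text{for all }s_0<t .$$
For $\epsilon=1$ this is clear, since $P_{t,s}$ is a contraction of $L^\infty$. For $\epsilon=0$ and $d\ge3$, the same fact and the upper bound in \eqref{aronson} give $P_{t,s}|G|\le C(1+t-s)^{-d/2}$ on $\{|v|\le2R_0\}$. Hence the claim holds on this set. The function $W_{s_0}$ solves $\K W_{s_0}=-|G|$ and vanishes at time $s_0$. We test this equation with $(W_{s_0}-C_4)_+$, which vanishes on the support of $G$, and obtain the claim everywhere.

Consequently,
$$h_1(t):=\int_{-\infty}^tP_{t,s}G(s)\,ds$$
is well defined, satisfies $|h_1|\le C_4$, and solves $\K h_1=-G$. Then
$$f:=\gamma\,(h_0+h_1+C_4+1)$$
solves \eqref{FP} in $\R^{1+2d}$, and
$$\psi F+\gamma\le f\le\psi F+(2C_4+1)\gamma .$$
In particular, $f/\gamma$ is unbounded, so $f$ is not a multiple of the Maxwellian. Its density lies between two positive constants. For every $m\ge0$,
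$$\int\jp{v}^{d+m}f\,dv\le C+C\int\jp{v}^me^{-|x+v|}\,dv\le C\jp{x}^m .$$
When $\epsilon=0$, the matrix $A$ and the functions $h_0,h_1$ do not depend on $t$. The proof of Theorem \ref{main} is complete. \qed

\medskip

We close with a consequence of Section \ref{secBlow} which concerns the diffusion limit.

\begin{remark}[\textbf{H\"older estimate uniform in the Knudsen number}]
Let $0<\varepsilon\le1/2$ and let $A$ satisfy \eqref{hyp}. Suppose that $h$ has finite energy over a neighbourhood of $\overline{Q_1}$ and solves
$$\varepsilon^2\partial_th+\varepsilon\,v\cdot\nabla_xh=\gamma^{-1}\dv_v(\gamma A\nabla_vh).$$
Rescaling \eqref{twopoint} with $R=1/\varepsilon$, we obtain, for $(t,x),(t',x')\in Q_{1/2}$,
$$|h(t,x,v)-h(t',x',v')|\le Ce^{|v|^2+|v'|^2}\big(\varepsilon+|x-x'|+|t-t'|^{1/2}\big)^\alpha\|h\|_{L^2(Q_1;L^2(\gamma))}.$$
The constants $C$ and $\alpha$ depend only on $d,\lambda,\Lambda$.
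\end{remark}

\end{document}
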